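\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm,algorithmic}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\eps}{\varepsilon}

\title{Interpolation Algorithm for $k$-Vertex Out-trees,\\ with an Application to $k$-Internal Out-branchings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Orienting all edges of a rooted tree away from the root gives an out-tree. Cohen, Fomin, Gutin, Kim, Saurabh and Yeo gave a randomized $O^*(5.704^k)$-time algorithm, and a derandomization of it, for testing whether a digraph contains a prescribed out-tree on $k$ vertices. We give a short elementary proof that the problem can be solved deterministically in time $4^kk^{O(1)}(n+m)$ and polynomial space, for a digraph with $n$ vertices and $m$ arcs. The proof rests on one polynomial identity, verified by interpolation, and needs no hash families, representative families or splitting of the tree. Together with the Matrix-Tree Theorem, the same identity decides in time $O^*(4^k)$ whether a digraph has a spanning out-tree with at least $k$ internal vertices.
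\end{abstract}

\section{Introduction}

A rooted tree whose edges are all directed away from the root is an {\em out-tree}. In the $k$-{\sc Out-Tree} problem we are given a digraph $D$ and an out-tree $T$ on $k\ge 2$ vertices, and we ask whether $T$ is isomorphic to a subgraph of $D$. Alon, Yuster and Zwick \cite{AYZ} showed by Color Coding that the problem is fixed-parameter tractable. Cohen et al.\ \cite{CFG} used an asymmetric form of Divide-and-Color to obtain a randomized algorithm of runtime $O(n^2k^{3.724}C^k)$, where $n=|V(D)|$ and $C\le 5.704$. Their preprint states the deterministic bound $O(n^2C^{k+o(k)})$, and the journal version states\footnote{The notation $O^*$ suppresses factors polynomial in the input size.} $O^*(6.14^k)$.

Faster algorithms are now known. Koutis and Williams \cite{KW} achieve $O^*(2^k)$ with randomization. Representative families give deterministic algorithms of runtime $O^*(2.619^k)$ \cite{FLPS} and $O^*(2.597^k)$ \cite{Zeh}, and $O^*(2^{k+o(k)})$ when $T$ is a path \cite{Ned}. The shortest earlier route to the deterministic bound of \cite{CFG} that we know is that of Amini, Fomin and Saurabh \cite{AFS}, who count colorful copies by inclusion--exclusion and obtain $O^*((2e)^{k+o(k)})$. It relies, however, on the construction of perfect hash families of size $e^kk^{O(\log k)}\log n$ by Naor, Schulman and Srinivasan \cite{NSS}. Likewise, \cite{CFG} relies on their construction of universal sets.

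In this paper we give a proof that needs no such construction. Number the vertices of $D$, and give each homomorphism from $T$ to $D$ the weight
\[
\Delta(x_1,\ldots,x_k)=\prod_{1\le i<j\le k}(x_i-x_j)^2,
\]
where $x_1,\ldots,x_k$ are the images of the vertices of $T$. The total weight is positive exactly when $D$ contains a copy of $T$. We write $\Delta$ as a linear combination of $2^{2k-1}$ explicit products $p(x_1)\cdots p(x_k)$. Each product can be summed over all homomorphisms in one pass through $T$. This gives a deterministic algorithm of runtime $4^kk^{O(1)}(n+m)$, where $m$ is the number of arcs of $D$. It implies both bounds in the preprint \cite{CFG}, including their dependence on $n$.

The weight $\Delta$ is not ours. Brand, Dell and Husfeldt \cite{BDH} used it, through exterior algebra, to find paths deterministically in time $O^*(4^k)$; see \cite{BP,Bra22} for faster versions. Those algorithms use exponential space and multiply by one vertex at a time, whereas a branching vertex of $T$ calls for a product of two general elements of the algebra. (A recent randomized algorithm \cite{PSZX} deals with such products by cutting $T$ into small pieces.) The work closest to ours is that of Pratt \cite{Pra}. He showed that decompositions of the above kind give algorithms, related $\Delta$ to a Hankel determinant, and bounded the number of terms needed by $6.75^k$, which is too large to yield the theorem of \cite{CFG}. Our contribution is the explicit decomposition in Lemma~\ref{identity}, which to our knowledge is new. The summation over signs in its proof is the familiar device behind Glynn's formula for the permanent \cite{Gly}.

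We also treat the application considered in \cite{CFG}. An {\em out-branching} of $D$ is an out-tree in $D$ that contains every vertex, and a vertex of an out-tree is {\em internal} if it has a child. The {\sc $k$-Int-Out-Branching} problem asks for an out-branching with at least $k$ internal vertices. Answering a question of Gutin, Razgon and Kim \cite{GRK}, Cohen et al.\ gave a single-exponential algorithm, of stated runtime $O^*(49.4^k)$ in their preprint. The deterministic bound has since been lowered to $O^*(3.86^k)$ in polynomial space \cite{GRWZ} and to $O^*(2.619^k)$ in exponential space \cite{BP}. Our identity gives $O^*(4^k)$ in polynomial space in a few lines.

Digraphs have no loops or parallel arcs. We write $[n]=\{1,\ldots,n\}$ and assume that $V(D)=[n]$ and $k\le n$. The arc set of a digraph $H$ is $A(H)$, and $N_H^+(v)$ is the set of out-neighbors of $v$ in $H$. A {\em homomorphism} from $T$ to $D$ is a map $\varphi:V(T)\to V(D)$ that takes arcs to arcs; a {\em copy} of $T$ is the image of an injective homomorphism. Running times refer to a RAM with words of $\Theta(\log n)$ bits, and they include the cost of arithmetic on longer integers.

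\section{New Algorithm for $k$-{\sc Out-Tree}}\label{treesec}

We first prove the identity, and then describe and analyze the algorithm. A routine estimate of the lengths of the integers involved is given in the Appendix.

Put $q=2k-1$. As $\Delta$ is symmetric, $\Delta(S)$ is well defined for any set $S$ of $k$ numbers. For each sign vector $\eps\in\{-1,1\}^q$ define an integer $c_\eps$ and a polynomial $p_\eps$ by
\begin{equation}\label{defs}
c_\eps=\det\Big(\sum_{j=1}^q \eps_j\, j^{\,a+b}\Big)_{0\le a,b<k},
\qquad
p_\eps(x)=\sum_{j=1}^q \eps_j\binom{x-1}{j-1}\binom{q-x}{q-j}.
\end{equation}
Here $\binom yi=y(y-1)\cdots(y-i+1)/i!$, so $p_\eps$ takes integer values at all integers. The product of the two binomial coefficients equals $\prod_{i\in[q]\setminus\{j\}}(x-i)/(j-i)$. Thus $p_\eps$ is the Lagrange polynomial of degree less than $q$ with $p_\eps(j)=\eps_j$ for all $j\in[q]$.

The determinant has a classical expansion, which is also used in \cite{Pra,BP}.

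\begin{lemma}\label{hankel}
$\displaystyle c_\eps=\sum_{S\subseteq[q],\ |S|=k}\Delta(S)\prod_{j\in S}\eps_j$.
\end{lemma}
\begin{proof}
The matrix in (\ref{defs}) is $M\,\mathrm{diag}(\eps)\,M^{\top}$, where $M=(j^{\,a})_{0\le a<k,\ j\in[q]}$. The minor of $M$ on the columns $S$ is a Vandermonde determinant whose square is $\Delta(S)$. Now apply the Cauchy--Binet formula.
\end{proof}

\begin{lemma}\label{identity}
The following is an identity of polynomials in $x_1,\ldots,x_k$:
\begin{equation}\label{main}
\sum_{\eps\in\{-1,1\}^q}c_\eps\, p_\eps(x_1)\cdots p_\eps(x_k)=2^q\,\Delta(x_1,\ldots,x_k).
\end{equation}
\end{lemma}
\begin{proof}
Both sides have degree at most $2k-2=q-1$ in each variable. By interpolation in one variable at a time, it suffices to compare them at the points of $[q]^k$. At such a point $p_\eps(x_i)=\eps_{x_i}$, so by Lemma~\ref{hankel} the left side is
\[
\sum_{S\subseteq[q],\ |S|=k}\Delta(S)\sum_{\eps}\ \eps_{x_1}\cdots\eps_{x_k}\prod_{j\in S}\eps_j .
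\]
The inner sum is $2^q$ if every $\eps_j$ has an even exponent, and $0$ otherwise. Even exponents require each of the $k$ elements of $S$ to occur among the $k$ numbers $x_i$. So they occur exactly when the $x_i$ are distinct and $S=\{x_1,\ldots,x_k\}$. Hence the left side is $2^q\Delta(x_1,\ldots,x_k)$ if the $x_i$ are distinct. Otherwise it is $0$, and so is the right side.
\end{proof}

Although we checked (\ref{main}) only on $[q]^k$, we may now use it on all of $[n]^k$, however large $n$ is. This step takes the place of hashing the vertices to a small set of colors.

Let $r$ be the root of $T$. Line 5 of the following algorithm is the standard recurrence for counting weighted homomorphisms from a tree. An empty product equals $1$.

\begin{algorithm}[h!]
\caption{{\bf sum-trees}$(T,D)$}
\begin{algorithmic}[1]
\STATE $Z(v):=0$ for all $v\in V(D)$.
\FORALL{$\eps\in\{-1,1\}^q$}
  \STATE Compute $c_\eps$ and $p_\eps(1),\ldots,p_\eps(n)$ from (\ref{defs}).
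  \FORALL{$t\in V(T)$, children before parents}
    \STATE $h_t(v):=p_\eps(v)\prod_{s\in N_T^+(t)}\sum_{u\in N_D^+(v)}h_s(u)$ for all $v\in V(D)$.
  \ENDFOR
  \STATE $Z(v):=Z(v)+c_\eps h_r(v)$ for all $v\in V(D)$.
\ENDFOR
\STATE Return $\{v\in V(D): Z(v)>0\}$.
\end{algorithmic}
\end{algorithm}

\begin{lemma}\label{correct}
Algorithm {\bf sum-trees} returns exactly those vertices of $D$ that are roots of copies of $T$.
\end{lemma}
\begin{proof}
Fix $\eps$, and let $T_t$ be the subtree formed by $t$ and its descendants. A homomorphism from $T_t$ to $D$ with $t\mapsto v$ is specified by choosing, independently for each child $s$ of $t$, a vertex $u\in N_D^+(v)$ and a homomorphism from $T_s$ to $D$ with $s\mapsto u$. By induction, $h_t(v)$ is therefore the sum of $\prod_{s\in V(T_t)}p_\eps(\varphi(s))$ over all homomorphisms $\varphi$ from $T_t$ to $D$ with $\varphi(t)=v$.

Now take $t=r$, multiply by $c_\eps$ and sum over $\eps$. Writing $V(T)=\{t_1,\ldots,t_k\}$, we obtain from Lemma~\ref{identity} that
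\[
Z(v)=2^q\sum_{\varphi}\Delta\big(\varphi(t_1),\ldots,\varphi(t_k)\big),
\]
where $\varphi$ ranges over the homomorphisms from $T$ to $D$ with $\varphi(r)=v$. A term is positive if $\varphi$ is injective, and zero otherwise.
\end{proof}

\begin{theorem}\label{th1}
The $k$-{\sc Out-Tree} problem can be solved deterministically in time $4^kk^{O(1)}(n+m)$ and polynomial space. In particular, it can be solved deterministically in time $O(n^2C^k)$ for every fixed $C>4$, and so in time $O(n^2\,5.704^k)$.
\end{theorem}
\begin{proof}
By Lemma~\ref{correct}, $D$ contains a copy of $T$ if and only if {\bf sum-trees} returns a nonempty set. The outer loop has $2^q<4^k$ iterations, which reuse the same memory. Each iteration computes one $k\times k$ determinant, spends $O(k^2n)$ arithmetic operations on the values $p_\eps(v)$, and spends $O(k(n+m))$ on lines 4--7. The determinant and each arithmetic operation take time $k^{O(1)}$, since all integers fit in $O(k^2)$ words (see the Appendix). The last assertion follows from $m<n^2$.
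\end{proof}

The algorithm can also produce a copy. Any vertex of $T$ may serve as $r$, provided that line 5 uses in-neighbors of $v$ for the arcs of $T$ that point towards $r$. We can prescribe the image of a vertex $t$ by setting $h_t$ to zero at all other vertices of $D$. Lemma~\ref{correct} and its proof carry over, so $k$ runs fix the $k$ images one after another.

\section{Algorithm for {\sc $k$-Int-Out-Branching}}

Instead of generating small out-trees, we apply (\ref{main}) to the generating function of out-branchings. The use of this generating function for {\sc $k$-Int-Out-Branching} is due to Bj\"orklund, Kaski and Koutis \cite{BKK}, and our reduction follows the line of \cite{BKK,GRWZ,Bra19,BP}. We need Tutte's Matrix-Tree Theorem in its weighted form.

\begin{proposition}[\cite{Tut}; see also \cite{BKK}]\label{tutte}
Give each arc $uv$ of $D$ a weight $y_{uv}$ in a commutative ring, and put $y_{uv}=0$ if $uv$ is not an arc. For $r\in V(D)$, let $K_r$ be the matrix indexed by $V(D)\setminus\{r\}$ with entries $(K_r)_{vv}=\sum_{u\in V(D)}y_{uv}$ and $(K_r)_{uv}=-y_{uv}$ for $u\ne v$. Then
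\[
\det K_r=\sum_B\ \prod_{uv\in A(B)}y_{uv},
\]
where $B$ ranges over the out-branchings of $D$ rooted at $r$.
\end{proposition}

We may assume that $1\le k<n$. Let $z$ be a variable, and give each arc $uv$ the weight $1+z\,p_\eps(u)$. Let $g_{r,\eps}$ be the coefficient of $z^k$ in the resulting polynomial $\det K_r$.

\begin{lemma}\label{branching}
The digraph $D$ has an out-branching rooted at $r$ with at least $k$ internal vertices if and only if $\sum_\eps c_\eps\, g_{r,\eps}>0$.
\end{lemma}
\begin{proof}
By Proposition~\ref{tutte}, $g_{r,\eps}$ is the sum of $p_\eps(u_1)\cdots p_\eps(u_k)$ over all pairs $(B,F)$, where $B$ is an out-branching rooted at $r$ and $F=\{u_1v_1,\ldots,u_kv_k\}$ is a set of $k$ arcs of $B$. By Lemma~\ref{identity},
\[
\sum_\eps c_\eps\, g_{r,\eps}=2^q\sum_{(B,F)}\Delta(u_1,\ldots,u_k).
\]
The right side is positive exactly when some $B$ has $k$ arcs with distinct tails, that is, at least $k$ internal vertices.
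\end{proof}

The polynomial $\det K_r$ has degree less than $n$. We can recover it in polynomial time by computing its values at $z=1,\ldots,n$, which are determinants of matrices whose entries are integers of polynomial length, and interpolating. Doing this for all $r$ and $\eps$ proves our second result.

\begin{theorem}\label{th2}
There is a deterministic algorithm for {\sc $k$-Int-Out-Branching} that uses time $O^*(4^k)$ and polynomial space.
\end{theorem}

\section{Conclusion}

Both results of \cite{CFG} follow, with the smaller base $4$, from the single identity (\ref{main}). The identity also improves the bound of Pratt mentioned in the introduction. Multiplying it by $X_{x_1}\cdots X_{x_k}$, where $X_1,\ldots,X_n$ are variables, and summing over $[n]^k$ gives
\[
2^q\,k!\sum_{S\subseteq[n],\ |S|=k}\Delta(S)\prod_{v\in S}X_v=\sum_\eps c_\eps\Big(\sum_{v=1}^n p_\eps(v)X_v\Big)^k .
\]
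The terms for $\eps$ and $-\eps$ are equal. So this polynomial, which has a positive coefficient on each multilinear monomial of degree $k$ and no other monomials, is a linear combination of $4^{k-1}$ powers of linear forms. The bound independent of $n$ in \cite{Pra} is $6.75^k$.

It would be interesting to know whether some other positive weights admit an equally explicit decomposition with $O(c^k)$ terms, where $c<4$. By \cite{Pra}, at least $2^{k-1}$ terms are necessary.

\section{Appendix}

\subsection{Lengths of the Integers in Theorem \ref{th1}}

Let $v\in[n]$ and $i\in[q]$. Since $k\le n$, we have $|v-i|<2n$. The product form of the Lagrange polynomials then gives $|p_\eps(v)|\le q(2n)^{q-1}\le(2n)^q$. The binomial coefficients in (\ref{defs}), which we compute by $\binom yi=\binom y{i-1}(y-i+1)/i$, obey the same bound.

Every number formed in line 5 is a sum of at most $n^k$ products of at most $k$ values of $p_\eps$. Its absolute value is thus at most $n^k(2n)^{qk}$. Lemma~\ref{hankel} gives $|c_\eps|\le 2^qq^{k^2}$, and line 7 adds up $2^q$ products $c_\eps h_r(v)$. All these integers have $O(k^2\log n)$ bits. Each therefore fits in $O(k^2)$ words, and schoolbook arithmetic on them takes time $k^{O(1)}$.

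Finally, fraction-free Gaussian elimination \cite{Bar} computes the determinant of an integer matrix in time polynomial in the bit length of the matrix; its intermediate entries are minors of that matrix. The matrix defining $c_\eps$ has $k^2$ entries of $O(k\log k)$ bits each, so $c_\eps$ is found in time $k^{O(1)}$.

\end{document}
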